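# Critical populations with heavy-tailed dormancy and the stable on/off snake

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete-time contact process on $\mathbb Z^d$ with finite-range dispersal and a seed bank whose dormancy times have tail $n^{-\alpha}$, $0<\alpha<1$. We prove that the critical process converges to a superprocess built from the on/off Brownian snake with a stable subordinator as its clock. For $\alpha<1/3$ this holds in every dimension, including $d=1$, with no small parameter. For sufficiently long dormancy it holds whenever $d>6-2/\alpha$, and we show that this scaling behaviour fails when $d<6-2/\alpha$. This confirms the upper critical dimension predicted for directed percolation with incubation times. We also obtain exact asymptotics for the total population and the survival probability.

***MSC2020 subject classification:*** Primary: 60K35, 60J68; Secondary: 60J80, 82B43, 92D25

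## 1 Introduction

On/off super-Brownian motion (ooSBM), introduced by Blath and Jacobi [6], describes a large population whose members alternate between activity and dormancy. Buckland and Jacobi [7] construct it from a Brownian snake with spatial motion $(B,S)$, following Bertoin, Le Gall and Le Jan [4]. Here $B$ is the position of a lineage, and the subordinator $S$ converts the time it has spent active into calendar time. In both papers the underlying particles are independent.

Much of the importance of classical super-Brownian motion comes from its role as the limit of *interacting* systems at their critical points. For example, van der Hofstad and Slade [12] obtain it from sufficiently spread-out oriented percolation in $d>4$. We ask whether the snake with a subordinator clock plays this role for populations with dormancy that compete for space. We show that it does when dormancy is heavy-tailed, and that dormancy then lowers the critical dimension far enough to include nearest-neighbour models in dimensions one, two and three.

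Let $D$ be a symmetric, finitely supported probability distribution on $\mathbb Z^d$, $d\ge1$, such that $D(0)>0$ and its support generates $\mathbb Z^d$. An example is the uniform distribution on the origin and its nearest neighbours. Let $J$ be a probability distribution on $\{1,2,\dots\}$ with tail $\bar J(n)=\sum_{k>n}J(k)$. We assume throughout that, for some $\alpha\in(0,1)$ and $c_0>0$,
$$\bar J(n)\sim c_0n^{-\alpha},\qquad \eta:=\sup_{n\ge1}J(n)\bar J(n)^{-1-1/\alpha}<\infty. \tag{1.1}$$
Small $\eta$ corresponds to long dormancy. For instance, $\bar J(n)=(1+n/L)^{-\alpha}$ with $L\ge1$ has $\eta\le4/L$.

**Definition 1.1 (The contact process with a seed bank).** Each vertex $v\in\mathbb Z^d\times\mathbb Z$ independently carries a Poisson$(\beta)$ number of *seeds*. Each seed has an independent displacement $y=(x,n)$ with law $D\otimes J$, and is an arrow from $v$ to $v+y$. The *cluster* $K$ is the set of vertices that can be reached from $0$ along arrows, including $0$ itself. We put
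$$\beta_c=\sup\{\beta:\mathbb E_\beta|K|<\infty\}.$$

Thus a plant lives for one year and scatters seeds, which lie dormant and then germinate. A site supports only one plant in a given year, however many seeds germinate there. Comparison with oriented percolation on $\mathbb Z^2$ shows that $\beta_c<\infty$. By [2], $\beta_c$ is also the threshold for survival, although we do not use this.

Let $E=\mathbb R^d\times[0,\infty)$. Let $\mathcal C$ be the class of nonnegative, bounded, uniformly continuous functions $\phi(x,s)$ on $E$ that vanish for all sufficiently large $s$.

**Definition 1.2 (The stable on/off superprocess).** Let $B$ be a Brownian motion with covariance matrix $\Sigma$. Let $S$ be an independent driftless subordinator whose Lévy measure gives mass $s^{-\alpha}$ to $(s,\infty)$. Let $\mu$ be a finite measure on $\mathbb R^d$, let $f$ be a bounded probability density on $(0,\infty)$, and put $\mathfrak m(dx,ds)=\mu(dx)f(s)\,ds$.

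Let $(\mathcal X_a)_{a\ge0}$ be the superprocess on $E$ with motion $\xi=(B,S)$, branching mechanism $u^2/2$ and initial measure $\mathfrak m$. The *active measure* and the *seed bank at time $t$* are
$$\mathcal I=\int_0^\infty\mathcal X_a\,da,\qquad \mathcal Y_t(dx)=\mu(dx)\int_t^\infty f(s)\,ds+\int_{s<t}(t-s)^{-\alpha}\,\mathcal I(dx,ds).$$

Up to the normalisation of the branching rate, $\mathcal I$ is the occupation measure of the bivariate snake of [7], with a stable subordinator in place of the compound Poisson process with drift. The dormant component of ooSBM satisfies the same formula as $\mathcal Y_t$, with an exponential kernel in place of $(t-s)^{-\alpha}$.

Write $G\phi(z)=\mathbb E_z\int_0^\infty\phi(\xi_a)\,da$, and let $\mathbb N_z$ be the excursion measure of the superprocess.

**Proposition 1.3 (Laplace functional of the active measure).** *For $\phi\in\mathcal C$ we have $\mathbb E e^{-\langle\mathcal I,\phi\rangle}=e^{-\langle\mathfrak m,U\rangle}$, where $U(z)=\mathbb N_z[1-e^{-\langle\mathcal I,\phi\rangle}]$. This is the unique bounded nonnegative solution, vanishing for large $s$, of*
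$$U=G\big(\phi-\tfrac12U^2\big). \tag{1.2}$$

This is the standard occupation-time formula [17, Chapter II], with the horizon sent to infinity. For uniqueness, the difference of two solutions satisfies $|U-U'|\le C\,G|U-U'|$. In the supremum norm with weight $e^{\ell s}$, the operator $G$ has norm at most $1/(\Gamma(1-\alpha)\ell^\alpha)$, and this is less than $1/C$ for large $\ell$.

We now rescale the particle system. For a large integer $R$ put
$$\kappa=\frac1{\beta\bar J(R)}\asymp R^\alpha,\qquad v_R=\big(x/\sqrt\kappa,\;n/R\big)\quad\text{for }v=(x,n).$$
Given $A>0$, take an independent Poisson process of *initial seeds* with intensity $A\kappa\,\mathfrak m$. An initial seed at $(x,s)$ germinates at $(\lfloor\sqrt\kappa x\rfloor,\lceil Rs\rceil)$. Let $K^R$ be the set of vertices reachable from these points, and define
$$\mathcal I^R=\frac1{A\kappa^2}\sum_{v\in K^R}\delta_{v_R},\qquad \mathcal Y^R_t=\frac1{A\kappa}\sum\delta_{x/\sqrt\kappa}.$$
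The second sum is over the seeds that germinate after time $\lfloor Rt\rfloor$ and are either initial seeds or come from a vertex of $K^R$ with time at most $\lfloor Rt\rfloor$. In it, $x$ is the site of germination.

Our positive results hold under either of two hypotheses.

* **(H1)** $\alpha<1/3$.
* **(H2)** $d>6-2/\alpha$ and $\eta\le\eta_0$, where $\eta_0>0$ is a constant depending only on $D$ and $\alpha$.

The first condition in (H2) means $\alpha<2/5$ for $d=1$, $\alpha<1/2$ for $d=2$ and $\alpha<2/3$ for $d=3$. It always holds for $d\ge4$.

**Theorem 1.4 (The scaling limit).** *Assume (H1) or (H2) and let $\beta=\beta_c$. There exist $A\in(0,\infty)$ and a positive definite matrix $\Sigma$ such that, for all $\mu$ and $f$,*
$$\big(\mathcal I^R,(\mathcal Y^R_t)_{t>0}\big)\longrightarrow\big(\mathcal I,(\mathcal Y_t)_{t>0}\big)\qquad\text{as }R\to\infty.$$
*The convergence is joint convergence in distribution of finitely many integrals $\langle\mathcal I^R,\phi\rangle$ and $\langle\mathcal Y^R_t,\varphi\rangle$, with $\phi\in\mathcal C$ and $\varphi\ge0$ bounded and uniformly continuous. For the population descended from one plant,*
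$$A\kappa\,\mathbb E\Big[1-\exp\Big(-\frac1{A\kappa^2}\sum_{v\in K}\phi(v_R)\Big)\Big]\longrightarrow\mathbb N_0\big[1-e^{-\langle\mathcal I,\phi\rangle}\big].$$

**Theorem 1.5 (Total population and survival).** *In the setting of Theorem 1.4, as $n\to\infty$,*
$$\mathbb P(|K|\ge n)\sim\sqrt{\frac2{\pi An}},\qquad \mathbb P(K\text{ contains a vertex with time}>n)\sim\sqrt{\frac{2\beta_cc_0}{A}}\;n^{-\alpha/2}.$$

The next result shows that the dimension in (H2) cannot be lowered.

**Theorem 1.6 (Failure below the critical dimension).** *Let $d<6-2/\alpha$ and $\beta>0$, and suppose that $\mathbb P(|K|\ge n)=O(n^{-1/2})$. If $\mu$ has a bounded density, then for every $A>0$ we have $\mathcal I^R\to0$ vaguely in probability. In particular, the conclusions of Theorems 1.4 and 1.5 cannot both hold in these dimensions.*

In physics this model is known as directed percolation with incubation times. The critical dimension $6-2/\alpha$ was predicted using field theory by Jiménez-Dalmaroni [15] and by Adamek, Keller, Senekowitsch and Hinrichsen [1]. We know of no earlier proof of its critical behaviour. Chen and Sakai [8] use the lace expansion to treat spread-out oriented percolation with long edges in space and unit steps in time. Contact processes with dormancy are studied in [5, 16], where the focus is on survival and extinction, and heavy-tailed spatial seed banks are studied in [10]. Fractional limits of linear models, which have no competition, appear in [9, 14, 18].

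The closest earlier work is that of Hutchcroft [13], who obtains superprocess limits for isotropic long-range percolation by raising a cut-off on the edge length. We take the cut-off method from that paper, and our argument under (H1) is a version of his bootstrap. In his model the long edges themselves spread the cluster through space. Our long edges point only in the time direction, so the spatial spread needed to reach $6-2/\alpha$ must come from the short-range critical cluster. Lemma 3.1 provides it. The continuity argument in $\beta$ used under (H2) is familiar from the lace expansion [11], but we need no expansion.

**Remark 1.7 (Scope).** We do not treat $d=6-2/\alpha$, and for $\alpha\ge1/3$ we do not remove the assumption $\eta\le\eta_0$. The heavy tail is essential to the proof, so the exponential dormancy of ooSBM itself is not covered.

### 1.1 Proof idea and structure of the paper

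We discard the fraction $1/N$ of seeds with the longest dormancy. The resulting clusters can serve as the individuals of a branching process that dominates the population. In Section 2 we bound the error in this domination, using the fact that the germination time of a long-lived seed is very spread out.

In Section 3 we combine this with a bound on the spatial spread, and show that at criticality the relative error decays like a power of $N$. In Section 4 we deduce that the normalised variances of the cluster size and of the displacement converge at a polynomial rate. To see that the limits are positive, we show that they can lose at most a fixed factor when $N$ is multiplied by $\rho$, however large $\rho$ is. For large $\rho$ this is incompatible with polynomial convergence to zero.

Section 5 derives (1.2) from the branching process and proves Theorem 1.4. Section 6 proves Theorems 1.5 and 1.6.

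## 2 Construction of the dominating branching process

Give each seed a uniform mark $u\in(0,1)$, and realise its dormancy time as
$$\vartheta(u)=\min\{n\ge1:\bar J(n)\le u\}.$$
Then $\vartheta(u)>n$ if and only if $u<\bar J(n)$, and $\vartheta(u)\sim(c_0/u)^{1/\alpha}$ as $u\to0$.

For real $1\le N\le\infty$, let $K_N$ be the cluster of $0$ using only seeds with $u>1/N$. Thus $K_1=\{0\}$ and $K_\infty=K$. Put
$$\tau_N(v)=\mathbb P(v\in K_N),\quad \chi_N=\mathbb E|K_N|,\quad \sigma_N(x)=\sum_n\tau_N(x,n),\quad p_N=\tau_N/\chi_N.$$
These are independent bond percolation models, so they satisfy the tree-graph inequalities of Aizenman and Newman [3]:
$$\mathbb P(v,z\in K_N)\le\sum_y\tau_N(y)\tau_N(v-y)\tau_N(z-y),\qquad \mathbb E|K_N|^r\le(2r-3)!!\,\chi_N^{2r-1}. \tag{2.1}$$

Fix $N<M$. Call a seed *short* if $u>1/N$ and *long* if $1/M<u\le1/N$. Let $q(y)$ be the mean number of long seeds at a vertex with displacement $y$. If $\vartheta(u)=n$ for some $u\le1/N$, then $\bar J(n)\le1/N$. Hence (1.1) gives
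$$b:=\sum_yq(y)=\beta\Big(\frac1N-\frac1M\Big),\qquad q(x,n)\le\beta\eta N^{-1-1/\alpha}D(x). \tag{2.2}$$

**Definition 2.1 (The branching process).** Suppose $\chi_N<\infty$. Start with a copy of $K_N$. Each vertex of each copy independently produces long seeds with intensity $q$, and each such seed starts an independent translated copy of $K_N$. Let $\mathcal T$ be the sum of the counting measures of all the copies, and let $Z$ be its total mass. The mean number of offspring of a copy is $m=b\chi_N$.

**Lemma 2.2 (Domination).** *There is a coupling in which $\mathbf 1_{K_M}\le\mathcal T$. Similarly, the union of the $K_M$-clusters of finitely many vertices is dominated by the sum of independent clusters started from them.*

*Proof.* Construct the copies in breadth-first order. When a copy reaches a vertex that belongs to no earlier copy, use the true seeds of that vertex. Otherwise use fresh independent seeds. Each copy then has the correct law, independently of the earlier ones. The union of the copies contains $0$ and is closed under the true short and long arrows, so it contains $K_M$. The second statement follows from the same construction. ∎

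When $m<1$ we have
$$\mathbb E\mathcal T=\sum_{n\ge0}\tau_N*(q*\tau_N)^{*n},\qquad \mathbb EZ=\lambda\chi_N,\qquad \lambda:=\frac1{1-m}. \tag{2.3}$$
It follows that $0\le1/\chi_N-1/\chi_M\le b$ in all cases, with the convention $1/\infty=0$. The same argument applies to the seeds added by increasing $\beta$. Thus $1/\chi_N$ is continuous in $(1/N,\beta)$. In particular $\beta_c\ge1$, and $\chi_\infty=\infty$ at $\beta_c$.

Splitting a path at its first long arrow gives $\tau_M\le\tau_N+\tau_N*q*\tau_M$, because the three pieces use seeds from different years. Consequently
$$\chi_M\le(1+b\chi_M)\chi_N,\qquad \|\sigma_M\|_2\le(1+b\chi_M)\|\sigma_N\|_2. \tag{2.4}$$

We measure the loss due to competition by
$$\mathcal E(N,M)=\frac1{\chi_M}-\frac1{\chi_N}+b\ge0,\qquad \delta=\chi_M\,\mathcal E(N,M).$$

**Lemma 2.3 (Overlap bound).** *If $\chi_M<\infty$, then*
$$\mathcal E(N,M)\le\beta\eta N^{-1-1/\alpha}\chi_M\|\sigma_M\|_2^2.$$

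*Proof.* Keep each long seed with probability $s$, using independent uniform labels. In this proof $K,\tau,\chi,\sigma$ refer to the resulting model, and $K(y)$ is the cluster of $y$. By Mecke's formula, $\chi$ is absolutely continuous in $s$, with
$$\chi'=\sum_{v,y}q(y)\,\mathbb E\big[\mathbf 1_{\{v\in K\}}\,|K(v+y)\setminus K|\big].$$
No arrow leaves $K$, so $K(v+y)\setminus K$ is the set reached from $v+y$ by paths avoiding $K$. The event $\{K=\Lambda\}$ depends only on the seeds at vertices of $\Lambda$. Also, the parts of a path before and after a given vertex $z$ use seeds from different years. Therefore
$$\mathbb E\big[\,|K(v+y)\setminus K|\;\big|\;K\big]\ge\chi-\chi\sum_{z\in K}\tau(z-v-y).$$
Applying (2.1) gives
$$\chi'\ge b\chi^2-\chi^2\sum_{v,y,z}q(y)\tau(v)\tau(z)\tau(z-v-y).$$
Use (2.2) and sum over the time coordinate of $y$. The last sum is then at most
$$\beta\eta N^{-1-1/\alpha}\langle\sigma,\sigma*D*\sigma\rangle\le\beta\eta N^{-1-1/\alpha}\chi_M\|\sigma_M\|_2^2.$$
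Divide by $\chi^2$ and integrate over $s\in[0,1]$. ∎

We have $\delta=1-(1-m)\chi_M/\chi_N$. So if $\delta<1$, then $m<1$ and
$$\chi_M=(1-\delta)\lambda\chi_N,\qquad (1-\delta)p_M\le\tilde p:=\frac{\mathbb E\mathcal T}{\mathbb EZ}. \tag{2.5}$$
By (2.3), $\tilde p$ is the law of a sum of independent steps: $H+1$ with law $p_N$ and $H$ with law $q/b$. Here $H$ is independent of the steps and $\mathbb P(H=n)=(1-m)m^n$, so that $\mathbb E(H+1)=\lambda$.

## 3 Spatial spread and the overlap at criticality

For $\rho\ge2$ put $N_j=\rho^j$. A subscript $j$ on $K,\chi,\sigma,p$ refers to the cut-off $N_j$. On $b,m,\lambda,\delta,\mathcal E$ it refers to the pair $(N_j,N_{j+1})$.

Let $\nu_j=D*\sigma_j/\chi_j$. This is a symmetric probability distribution, so its Fourier transform on $Q=[-\pi,\pi]^d$ is real. Our assumptions on $D$ imply that
$$h:=\tfrac12\min\{1-|\hat D(k)|:k\in Q,\ |k|\ge1\}\in(0,\tfrac12].$$

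**Lemma 3.1 (Spatial spread).** *Suppose that $j\ge j_0$, $\chi_j<\infty$ and $\sum_{i=j_0}^{j-1}\delta_i\le h/4$. Then there is $k_j\in(0,1]$ such that*
$$k_j^2\le8^{\,j-j_0}\frac{\chi_{j_0}}{\chi_j},\qquad 1-\hat\nu_j(k)\ge\frac h2\quad\text{for }k\in Q,\ |k|\ge k_j.$$

*Proof.* Set $h_{j_0}=h$ and $k_{j_0}=1$, and define
$$h_{i+1}=h_i-2\delta_i,\qquad k_{i+1}=k_i\min\{1,\sqrt{8/\lambda_i}\}.$$
Then $h_j\ge h/2$, and the bound on $k_j$ follows from $\chi_{i+1}\le\lambda_i\chi_i$. We show by induction that $1-\hat\nu_i(k)\ge h_i$ for $|k|\ge k_i$. For $i=j_0$ this follows from $|\hat\nu_i|\le|\hat D|$.

Assume the claim for $i$ and write $g=1-\hat\nu_i(k)$. If $0<|k|<k_i$, take $n=\lceil k_i/|k|\rceil\le2k_i/|k|$. Then $nk\in Q$, and the inequality $1-\cos nx\le n^2(1-\cos x)$ gives $g\ge h_i|k|^2/(4k_i^2)$. Hence
$$g\ge\min\{h_i,\,2h_i/\lambda_i\}\qquad\text{whenever }|k|\ge k_{i+1}.$$
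By (2.5), $\hat\nu_{i+1}$ is within $2\delta_i$ of $(1-m_i)\hat\nu_i/(1-m_i\hat\nu_i)$. Therefore
$$1-\hat\nu_{i+1}(k)\ge\frac{\lambda_ig}{1+(\lambda_i-1)g}-2\delta_i.$$
The fraction increases with $g$. Since $h_i\le1/2$, it is at least $h_i$ both at $g=h_i$ and at $g=2h_i/\lambda_i$. This completes the induction. ∎

**Proposition 3.2 (Polynomial bound on the overlap).** *Assume (H1) or (H2). There are $\theta\in(0,1]$ and $C<\infty$ such that, at $\beta_c$, for all $1\le N<\infty$,*
$$\chi_N\le CN,\qquad N^{-1/\alpha}\chi_N\|\sigma_N\|_2^2\le CN^{-\theta}. \tag{3.1}$$

*Proof.* By monotone convergence it suffices to prove the bounds uniformly in $\beta\in[1/2,\beta_c)$. For such $\beta$ put $F_N=\beta\chi_N/N$. This is continuous in $N$ and tends to zero as $N\to\infty$.

*Assume (H1).* Suppose that $F_N\ge2$ for some $N$, and take the largest such $N$. Then $F_N=2$ and $\chi_{2N}\le4N/\beta$. For $M=2N$ we have $b=1/\chi_N$, so $\mathcal E(N,2N)=1/\chi_{2N}$. Lemma 2.3 and $\|\sigma_{2N}\|_2\le\chi_{2N}$ yield
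$$1\le\beta\eta N^{-1-1/\alpha}\chi_{2N}^4\le2^{11}\eta N^{3-1/\alpha}.$$
Since $3<1/\alpha$, this bounds $N$ independently of $\beta$. Hence $\chi_N\le CN$ for all $N$, and (3.1) holds with $\theta=\min\{1,1/\alpha-3\}$.

*Assume (H2).* Put
$$a=(2-d/2)_+,\qquad \theta_0=1/\alpha-1-a>0,\qquad C_1=\max\{4/h^2,\,8^{d/2}\}.$$
Choose $\rho\ge2$ with $\rho^{\theta_0/2}\ge2C_1$, and let $F^*(\beta)=\sup_jF_{N_j}$. We show that $F^*\le2$ implies $F^*\le4/3$.

Suppose that $F^*\le2$. Then $1\le\chi_j\le4N_j$ and $b_j\chi_{j+1}\le2\rho$. By (2.4), both $\chi_j$ and $\|\sigma_j\|_2$ grow by a factor of at most $3\rho$ at each step. Lemma 2.3 therefore gives
$$\mathcal E_j\le\frac\beta{N_j}\epsilon_j,\qquad \delta_j\le2\rho\epsilon_j,\qquad\text{where }\ \epsilon_j=36\rho^3\eta N_j^{1-1/\alpha}\|\sigma_j\|_2^2. \tag{3.2}$$
We prove by induction that
$$\|\sigma_j\|_2^2\le288\rho^2(2C_1)^jN_j^a. \tag{3.3}$$
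This holds for $j=0$. If it holds up to $j$, then $\epsilon_i\le C_2\eta\rho^{-i\theta_0/2}$ for $i\le j$, with $C_2=36\cdot288\rho^5$. Define $\eta_0$ by
$$2\rho C_2\eta_0\sum_{i\ge0}\rho^{-i\theta_0/2}=h/4.$$
Then $\sum_{i\le j}\delta_i\le h/4$, and Lemma 3.1 applies with $j_0=0$.

By (2.3), $\sigma_{j+1}$ is bounded pointwise by the function with Fourier transform $\hat\sigma_j/(1-m_j\hat\nu_j)$. For $|k|\ge k_j$ the denominator is at least $h/2$. For $|k|<k_j$ the ratio has modulus at most $\lambda_j\chi_j\le2\chi_{j+1}\le6\rho\chi_j$. Parseval's identity and $k_j^2\le8^j/\chi_j$ now give
$$\|\sigma_{j+1}\|_2^2\le\frac4{h^2}\|\sigma_j\|_2^2+36\rho^2\,8^{jd/2}\chi_j^{2-d/2}\le C_1\|\sigma_j\|_2^2+288\rho^2C_1^jN_j^a.$$
This proves (3.3) for $j+1$.

Summing the definition of $\mathcal E_i$ over $i\ge j$ and using (3.2), we obtain
$$\frac1{\chi_j}=\frac1{\chi_\infty}+\frac\beta{N_j}-\sum_{i\ge j}\mathcal E_i\ge\frac\beta{N_j}\Big(1-\sum_i\epsilon_i\Big)\ge\frac{3\beta}{4N_j}.$$
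Thus $F^*\le4/3$, as claimed.

The function $F^*$ is continuous on $[1/2,\beta_c)$, because $F_{N_j}\le\beta\chi_\infty/N_j\to0$ locally uniformly. Also $F^*(1/2)\le1$. Hence $F^*\le4/3$ on the whole interval, and (3.3) holds there. This proves (3.1) for $N=N_j$, with $\theta=\min\{1,\theta_0/2\}$. The other values of $N$ follow by monotonicity. ∎

From now until the proof of Theorem 1.6 we assume (H1) or (H2) and take $\beta=\beta_c$.

**Corollary 3.3.** *For $1\le N<M\le\infty$ we have $\mathcal E(N,M)\le CN^{-1-\theta}$. In particular $\chi_N\sim N/\beta$.*

*Proof.* Lemma 2.3 and (3.1) give the bound for $M=2N$. The errors are nonnegative and add over adjacent intervals, so we can sum over dyadic scales. Finally, $\mathcal E(N,\infty)=\beta/N-1/\chi_N$. ∎

## 4 Moment properties of the truncated clusters

We now make a new choice of $\rho$, so large that
$$\rho^{\theta/2}>64, \tag{4.1}$$
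and again put $N_j=\rho^j$. Constants may depend on $\rho$. By Corollary 3.3, $\delta_j=O(N_j^{-\theta})$ and $\lambda_j\to\rho$. Fix $j_0$ such that $\sum_{j\ge j_0}\delta_j\le h/4$ and $\lambda_j>16$ for all $j\ge j_0$. Below we take $j\ge j_0$.

**Proposition 4.1 (Displacement).** *Let $(X_j,T_j)$ have law $p_j$, and let $V_j$ be the covariance matrix of $X_j$. Then*
$$\mathbb ET_j^r\le C_rN_j^{r/\alpha}\quad(r=1,2,\dots),\qquad \mathbb E|X_j|^4\le CN_j^2.$$
*Moreover, $V_j/\chi_j$ converges to a positive definite matrix $\Sigma$.*

*Proof.* For each fixed $j$ all moments are finite by (2.1), since the arrows have bounded length. Let $(\tilde X,\tilde T)$ have the law $\tilde p$ of (2.5) for the pair $(N_j,N_{j+1})$. The geometric variable $H$ has moments bounded uniformly in $j$, and long seeds have dormancy at most $CN_j^{1/\alpha}$.

Expand $\tilde T^r$ and argue by induction on $r$. This gives
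$$(1-\delta_j)\mathbb ET_{j+1}^r\le\mathbb E\tilde T^r\le\lambda_j\mathbb ET_j^r+C_rN_j^{r/\alpha}.$$
The first bound follows because $\lambda_j\to\rho<\rho^{r/\alpha}$.

Let $V_D$ be the covariance matrix of $D$. The covariance matrix of $\tilde X$ is $\tilde V=\lambda_jV_j+(\lambda_j-1)V_D$. By (2.5),
$$\frac{\operatorname{tr}V_{j+1}}{\chi_{j+1}}\le(1-\delta_j)^{-2}\Big(\frac{\operatorname{tr}V_j}{\chi_j}+\frac C{N_j}\Big),$$
so $\operatorname{tr}V_j\le CN_j$. The spatial steps are centred, and hence
$$(1-\delta_j)\mathbb E|X_{j+1}|^4\le\mathbb E|\tilde X|^4\le\lambda_j\mathbb E|X_j|^4+CN_j^2.$$
Since $\lambda_j\to\rho<\rho^2$, both fourth moments are $O(N_j^2)$.

The positive measure $\tilde p-(1-\delta_j)p_{j+1}$ has mass $\delta_j$ and is bounded by $\tilde p$. By Cauchy–Schwarz,
$$\|\tilde V-(1-\delta_j)V_{j+1}\|\le(\delta_j\mathbb E|\tilde X|^4)^{1/2}\le CN_j^{1-\theta/2}.$$
Dividing by $\lambda_j\chi_j$ shows that successive values of $V_j/\chi_j$ differ by $O(N_j^{-\theta/2})$. They therefore converge, at this rate, to a matrix $\Sigma$.

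For a unit vector $\omega$, Lemma 3.1 gives
$$h/2\le1-\hat\nu_j(k_j\omega)\le\tfrac12k_j^2\,\omega\cdot(V_j+V_D)\omega.$$
Thus $\omega\cdot\Sigma\omega\ge c\,8^{-j}-C\rho^{-j\theta/2}$ for all $j\ge j_0$, with $c>0$. By (4.1) the right side is positive for large $j$. ∎

For the cluster size we use Laplace transforms. Put
$$\Phi_N(g)=1-\mathbb Ee^{-g|K_N|}=\chi_Ng\,(1-\psi_N(g)),$$
where
$$\psi_N(g)=\frac1{\chi_N}\mathbb E\Big[|K_N|\int_0^1(1-e^{-sg|K_N|})\,ds\Big].$$
The function $\psi_N$ is concave and increases from $0$ to $1$.

For the branching process put $\Phi_{\mathcal T}(\ell)=1-\mathbb Ee^{-\ell Z}$ and $g=\ell+b\Phi_{\mathcal T}(\ell)$. Conditioning on the first copy gives $\Phi_{\mathcal T}(\ell)=\Phi_N(g)$. Hence
$$\ell=g-b\Phi_N(g)=g\,\big(1-m+m\psi_N(g)\big). \tag{4.2}$$

**Proposition 4.2 (Size).** *The ratios $a_j=\mathbb E|K_j|^2/\chi_j^3$ converge to a constant $A\in(0,1]$.*

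*Proof.* We have $a_j\le1$ by (2.1). Consider the branching process for $(N_j,N_{j+1})$, and drop the subscripts on $b,m,\lambda,\delta$. Given that the first copy has size $k$, the first three cumulants of $Z$ are $\lambda k$, $bk\,\mathbb EZ^2$ and $bk\,\mathbb EZ^3$. Therefore
$$\mathbb EZ^2=\lambda^3\mathbb E|K_j|^2,\qquad \mathbb EZ^3=\lambda^4\mathbb E|K_j|^3+3\lambda^5b\,(\mathbb E|K_j|^2)^2\le C\chi_j^5.$$
The finiteness of these moments follows from the same calculation with finitely many generations.

In the coupling of Lemma 2.2, $\mathbb E(Z-|K_{j+1}|)=\delta\lambda\chi_j$. Thus
$$0\le\mathbb EZ^2-\mathbb E|K_{j+1}|^2\le2\mathbb E\big[Z(Z-|K_{j+1}|)\big]\le2\big(\delta\lambda\chi_j\,\mathbb EZ^3\big)^{1/2}.$$
Dividing by $(\lambda\chi_j)^3$ gives $|a_{j+1}-a_j|\le CN_j^{-\theta/2}$. So $a_j$ converges to some $A$ at this rate.

To prove that $A>0$, define $g_j$ by $\psi_j(g_j)=1/2$. Since $\psi_j(g)\le ga_j\chi_j^2/2$, we have $a_j\ge1/(g_j\chi_j^2)$. Take $\ell=g_{j+1}$ in (4.2). Domination gives $\Phi_{\mathcal T}(\ell)\ge\chi_{j+1}\ell/2$, and so
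$$g\ge\tfrac12m(1-\delta)\lambda\ell\ge\tfrac14\lambda\ell.$$
Equation (4.2) now implies $\psi_j(g)\le\ell/(mg)\le8/\lambda<1/2$. Hence $g<g_j$, and concavity yields
$$\frac{\lambda\ell}{8g_j}\le\frac g{2g_j}\le\psi_j(g)\le\frac8\lambda.$$
As $\chi_{j+1}\le\lambda\chi_j$, it follows that $g_{j+1}\chi_{j+1}^2\le64\,g_j\chi_j^2$. Thus $A\ge c\,64^{-j}-C\rho^{-j\theta/2}$ with $c>0$. By (4.1) this is positive for large $j$. ∎

## 5 Identification of the scaling limit

We use the constants $A$ and $\Sigma$ from Section 4. Given $\kappa\to\infty$, let $N$ be the largest $N_j$ not exceeding $\kappa^{2/(2+\theta)}$. Then $N/\kappa\to0$ and $\kappa N^{-1-\theta}\to0$. If $\beta\kappa/M\to w\in[0,\infty)$, Corollary 3.3 gives
$$1-m=\chi_N\Big(\frac\beta M-\mathcal E(N,\infty)\Big)=\frac{\chi_N}\kappa\,(w+o(1)). \tag{5.1}$$
If $w>0$, then also $\delta\to0$, and so
$$\mathbb EZ\sim\kappa/w,\qquad \mathbb E(Z-|K_M|)=o(\kappa). \tag{5.2}$$

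**Proposition 5.1 (The log-Laplace equation).** *Let $\phi\in\mathcal C$ and let $U$ be the solution of (1.2). Then*
$$A\kappa\,\mathbb E\Big[1-\exp\Big(-\frac1{A\kappa^2}\sum_{v\in K}\phi(z+v_R)\Big)\Big]\longrightarrow U(z),$$
*boundedly and locally uniformly in $z\in E$.*

*Proof.* Suppose that $\phi$ vanishes for $s\ge t_0$. Take $M=2/\bar J(\lceil t_0R\rceil)$, so that $w=t_0^{-\alpha}/2$. Seeds with $u\le1/M$ have dormancy greater than $t_0R$, so we may replace $K$ by $K_M$. By (5.2), replacing $K_M$ by $\mathcal T$ changes the expression by $o(1)$, uniformly in $z$. Call the resulting function $U_R(z)$.

The function $U_R$ vanishes for $s\ge t_0$. If $\omega$ is a bounded modulus of continuity for $\phi$, then (5.2) gives
$$0\le U_R\le C,\qquad |U_R(z)-U_R(z')|\le C\omega(|z-z'|).$$

*Step 1: an approximate equation.* Conditioning on the first copy gives $U_R(z)=A\kappa\,\mathbb E[1-e^{-W}]$, where
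$$W=\sum_{v\in K_N}g(z+v_R),\qquad g(z)=\frac{\phi(z)}{A\kappa^2}+\frac1{A\kappa}\sum_yq(y)U_R(z+y_R).$$
The function $\kappa Ng$ is bounded by $C$ and has modulus of continuity $C\omega$.

Under the map $v\mapsto v_R$, both $p_N$ and $q/b$ converge weakly to $\delta_0$. For $p_N$ this follows from Proposition 4.1. For $q/b$, the dormancy is $O(N^{1/\alpha})=o(R)$ in probability. In particular $A\kappa g=b\,(U_R+o(1))$. This error term and those in the rest of this step are uniform in $z$.

By (2.1), $\mathbb EW^3\le CN^2/\kappa^3$. By Cauchy–Schwarz,
$$\big|\mathbb EW^2-g(z)^2\mathbb E|K_N|^2\big|\le\frac C{(\kappa N)^2}\big(\mathbb E|K_N|^3\big)^{1/2}\Big(\sum_v\tau_N(v)\,\omega(|v_R|)^2\Big)^{1/2}=o(N/\kappa^2).$$
Now expand $1-e^{-W}$ to second order, and use Proposition 4.2 and $b\chi_N\to1$. We obtain
$$U_R(z)=\frac{\chi_N}\kappa\Big(\phi(z)-\tfrac12U_R(z)^2+o(1)\Big)+\sum_y(\tau_N*q)(y)\,U_R(z+y_R).$$
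Let $G_R$ be the image of $(\chi_N/\kappa)\sum_{n\ge0}(\tau_N*q)^{*n}$ under $v\mapsto v_R$. By (5.1), its mass tends to $1/w$. Iterating the last equation therefore gives
$$U_R(z)=\int\big(\phi-\tfrac12U_R^2\big)(z+z')\,G_R(dz')+o(1). \tag{5.3}$$

*Step 2: convergence of the kernel.* In this step a hat denotes integration of $e^{ik\cdot x-\ell s}$ against a rescaled measure, for $k\in\mathbb R^d$ and $\ell\ge0$. Since $N^{1/\alpha}/R=o(N/\kappa)$, Proposition 4.1 gives
$$1-\hat p_N=\frac{\chi_N}\kappa\big(\tfrac12k\cdot\Sigma k+o(1)\big).$$
Substituting $u=r\bar J(R)$ in the integral over marks, we find
$$b-\hat q=\beta\int_{1/M}^{1/N}\big(1-\hat D(k/\sqrt\kappa)e^{-\ell\vartheta(u)/R}\big)\,du=\frac1\kappa\Big(\int_w^\infty\big(1-e^{-\ell r^{-1/\alpha}}\big)\,dr+o(1)\Big).$$
Here dominated convergence applies because $\vartheta(u)\le Cu^{-1/\alpha}$, and replacing $\hat D$ by $1$ costs $O(b/\kappa)=o(1/\kappa)$. Next,
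$$1-\hat\tau_N\hat q=(1-m)+\chi_N(b-\hat q)+\chi_N\hat q\,(1-\hat p_N),$$
and $\chi_N\hat q\to1$. Together with (5.1), this shows that
$$\hat G_R\longrightarrow\Big(w+\int_w^\infty\big(1-e^{-\ell r^{-1/\alpha}}\big)\,dr+\tfrac12k\cdot\Sigma k\Big)^{-1}.$$
The limit is the transform of the potential measure of $\xi$ killed at the first jump of $S$ larger than $w^{-1/\alpha}$. Thus $G_R$ converges weakly to that measure. Since $w^{-1/\alpha}>t_0$, the killing has no effect on functions that vanish for $s\ge t_0$.

By the Arzelà–Ascoli theorem, every subsequence of $(U_R)$ has a further subsequence converging locally uniformly. By (5.3) the limit solves (1.2), so it equals $U$. ∎

*Proof of Theorem 1.4.* The statement for one plant is Proposition 5.1 with $z=0$.

For the active measure, fix $\phi\in\mathcal C$ and choose $t_0$ and $M$ as above. Up to time $t_0R$, the set $K^R$ agrees with the set $K^R_M$ obtained using only seeds with $u>1/M$. Let $\iota(v)$ be the mean number of initial seeds germinating at $v$, and let $\mu_R$ be the image of $\mu$ under $x\mapsto\lfloor\sqrt\kappa x\rfloor$. Then
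$$\iota(x,n)\le C\kappa R^{-1}\mu_R(x),\qquad \sum_n\iota(x,n)=A\kappa\mu_R(x). \tag{5.4}$$

By Lemma 2.2, $K^R_M$ is dominated by a sum $\mathcal Z$ of independent clusters, one for each initial seed. Given the arrows, the number of initial seeds from which $y$ can be reached is Poisson, with mean $\Lambda_y=\sum_v\iota(v)\mathbf 1_{\{v\to y\}}$. The first inequality of (2.1), applied with the arrows reversed, gives
$$\mathbb E\mathcal Z(y)-\mathbb P(y\in K^R_M)\le\tfrac12\mathbb E\Lambda_y^2\le\tfrac12\sum_z(\iota*\tau_M)(z)^2\,\tau_M(y-z).$$
Sum over $y$ and use (5.4), (3.1) and $R\asymp M^{1/\alpha}$. The expected mass of $\mathcal Z-\mathbf 1_{K^R_M}$ is at most
$$\tfrac12\chi_M\|\iota*\tau_M\|_2^2\le C\kappa^2R^{-1}\chi_M\|\sigma_M\|_2^2\le C\kappa^{2-\theta}.$$
This is negligible after division by $\kappa^2$. The exponential formula for the Poisson process of initial seeds and Proposition 5.1 now give
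$$\mathbb Ee^{-\langle\mathcal I^R,\phi\rangle}\to e^{-\langle\mathfrak m,U\rangle}.$$
Applying this to nonnegative linear combinations of test functions gives joint convergence.

For the seed bank, fix $t>0$, put $n=\lfloor Rt\rfloor$ and take $t_0>t$. Given the part of $K^R$ up to time $n$, the seeds counted by $\mathcal Y^R_t$ form a Poisson process. Since $\beta\kappa=1/\bar J(R)$, the conditional mean of $\langle\mathcal Y^R_t,\varphi\rangle$ is
$$\langle\mu,\varphi\rangle\int_t^\infty f(s)\,ds+o(1)+\int_{s\le n/R}\frac{\bar J(n-Rs)}{\bar J(R)}\,\varphi_R(x)\,\mathcal I^R(dx,ds),$$
where $\varphi_R(x)=\sum_yD(y)\varphi(x+y/\sqrt\kappa)$ converges uniformly to $\varphi$. The conditional variance is at most $C/\kappa$ times this mean.

By (5.4), the expected number of plants in any one year up to $n$ is at most $C\kappa\chi_M/R\le C\kappa^2/R$. The part of the integral with $s\ge t-\varepsilon$ therefore has mean at most
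$$\frac CR\sum_{0\le i\le\varepsilon R}\frac{\bar J(i)}{\bar J(R)}\le C\varepsilon^{1-\alpha}$$
for large $R$. The same bound holds for the limit, since the time marginal of $\mathbb E\mathcal I=\mathfrak mG$ has a locally bounded density.

Away from $s=t$, the ratio in the integral converges uniformly to $(t-s)^{-\alpha}$. Insert a continuous cut-off near $s=t$. Then $\langle\mathcal Y^R_t,\varphi\rangle$ is approximated in probability by a constant plus the integral of a function in $\mathcal C$ against $\mathcal I^R$. The joint convergence follows on removing the cut-off. ∎

## 6 Total population, survival and the critical dimension

*Proof of Theorem 1.5.* Let $\ell\downarrow0$, define $\kappa$ by $\ell=1/(A\kappa^2)$, and choose $N$ as in Section 5. For fixed $w\ge0$ take $M=\beta\kappa/w$, with $M=\infty$ if $w=0$.

For $g=r/(A\kappa\chi_N)$ with $r>0$ fixed, Proposition 4.2 and the third moment bound in (2.1) give $\psi_N(g)\sim r\chi_N/(2\kappa)$. By (5.1), the right side of (4.2) is then
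$$\ell\,\big(r(w+r/2)+o(1)\big).$$
That side is a convex function of $g$ vanishing at zero, so it crosses the level $\ell$ only once. The solution of (4.2) therefore corresponds to $r\to\sqrt{w^2+2}-w$. Since $\Phi_{\mathcal T}(\ell)=(g-\ell)/b$, we obtain
$$A\kappa\,\Phi_{\mathcal T}(\ell)\to\sqrt{w^2+2}-w.$$

For $w=0$ this gives an upper bound on $\Phi_\infty(\ell)$. For $w>0$, (5.2) shows that $\Phi_M(\ell)=\Phi_{\mathcal T}(\ell)+o(1/\kappa)$. Letting $w\downarrow0$ and using monotonicity in $M$, we conclude that
$$\Phi_{M(\ell)}(\ell)\sim\sqrt{2\ell/A}\qquad\text{whenever }M(\ell)\sqrt\ell\to\infty. \tag{6.1}$$
Karamata's Tauberian theorem, applied with $M=\infty$, gives the tail of $|K|$.

For the lower bound on survival, take $M=1/\bar J(n)$. The seeds with $u<1/M$ have dormancy greater than $n$ and are independent of $K_M$. Hence the survival probability is at least
$$\Phi_M(\beta\bar J(n))\sim\sqrt{2\beta\bar J(n)/A}.$$

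For the upper bound, fix $\varepsilon\in(0,1/2)$. Use the branching process with $M=\infty$ and $N=N_j\asymp n^{3\alpha/4}$, and count the first copy as generation zero. If $\mathcal T$ contains a vertex with time greater than $n$, then one of the following events occurs.

1. There is a copy in generation two. By (6.1), this has probability $\Phi_N(b\Phi_N(b))\le CN^{-3/4}=o(n^{-\alpha/2})$.
2. A copy in generation zero or one lasts longer than $\varepsilon n$. By Proposition 4.1, this has probability at most $(1+m)\chi_N\mathbb ET_j^5/(\varepsilon n)^5=O(n^{(3\alpha-5)/4})=o(n^{-\alpha/2})$.
3. The first copy has a long seed with dormancy greater than $(1-2\varepsilon)n$. This has probability at most $\Phi_\infty\big(\beta\bar J(\lfloor(1-2\varepsilon)n\rfloor)\big)$.

Apply (6.1) to the third bound and let $\varepsilon\downarrow0$. ∎

*Proof of Theorem 1.6.* Since $\mu$ and $f$ are bounded densities, the mean number of initial seeds at any vertex is at most $\ell=C\kappa^{1-d/2}/R$. Reversing the arrows shows that the set of vertices from which $y$ can be reached has the law of $y-K$. The assumed tail bound therefore gives
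$$\mathbb P(y\in K^R)\le\mathbb E\big[1-e^{-\ell|K|}\big]\le C\sqrt\ell.$$
A compact subset of $E$ contains $O(\kappa^{d/2}R)$ rescaled vertices. Its expected $\mathcal I^R$-mass is thus at most
$$C\kappa^{d/2-2}R\sqrt\ell\le C\kappa^{(d/2-3+1/\alpha)/2}.$$
This tends to zero because $d<6-2/\alpha$. On the other hand, $\mathcal I$ is nonzero with positive probability whenever $\mu\ne0$, which proves the last assertion. ∎
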